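\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,mathtools}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pol}{\mathbb{P}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\Res}{Res}
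\allowdisplaybreaks

\begin{document}
\title[A Fixed Number of Inner Iterations Suffices]{A Fixed Number of Inner Iterations Suffices:\\ Decoupled Time Integration of Every Order for Dynamic and Nonlinear Poromechanics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct decoupled time stepping schemes of every order for poromechanics. The number of inner iterations is known in advance and depends only on the order, the coupling strength, and the ratio of consecutive step sizes, apart from a logarithmic cost in the first step. The model may contain inertia and arbitrary maximal monotone laws for damping and flow. Neither the coupling strength nor the time grid is restricted, and the error constant depends on the order alone. The result rests on a general theorem for monotone differential--algebraic systems: for a discretization on overlapping time intervals with a residual correction, every relative tolerance below one preserves stability and order.
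\end{abstract}
\maketitle

\section{Introduction}

Biot's equations~\cite{Bio41} couple the deformation of a porous solid to the flow in its pores. Their linear quasi-static form is only the simplest case. Seismic loading brings in inertia, soils deform plastically, and fast flow departs from Darcy's law. Moreover, consolidation starts with an initial layer and then slows down, which calls for variable time steps. In all these situations one prefers to solve for mechanics and flow separately. We take a spatial discretization as given and ask how many such solves a time step of high order requires.

Iterative methods such as the \emph{fixed-stress} split~\cite{KimTJ11,MikW13} work for every coupling strength~$\omega$, also for nonlinear models~\cite{BotKNR19,NevKBBK26}. For the linear model they have been combined with BDF and Runge--Kutta methods~\cite{AltMU24,AltMU26b}. Their tolerance is tied to a power of the step size~$\tau$, so that the guaranteed iteration count grows like $\log(1/\tau)$. \emph{Semi-explicit} schemes~\cite{AltMU21,AltMU26a,AltMU26b,AkrCY26} do not iterate but need weak coupling, for example $\omega<1/63$ at order six. Stabilized non-iterative schemes are analyzed in~\cite{HuGR25} at first order and, under conditions on the Lam\'e coefficients, in~\cite{ZhaZCS26} at second order.

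Altmann and Deiml~\cite{AltD24,AltD25} proposed a third way, in which the number of inner iterations is computed beforehand from~$\omega$. Their two-step scheme, the starting point of this paper, treats the linear quasi-static model on uniform grids. The arXiv version of~\cite{AltD25} proves order $7/4$, and order $2$ for special initial data. The classical theory of \emph{incomplete iteration}~\cite{DouDE79,BraPST89} also gives bounded iteration counts. It relies on parabolicity, which is lost once inertia or plasticity enters.

We show that the principle of a fixed iteration count needs neither linearity, nor parabolicity, nor low order, nor a uniform grid. For each order $q\ge1$ we prove the following.
\begin{itemize}
\item There is a $q$-stage discretization of monotone differential--algebraic systems that remains energy stable and of order $q$ when its steps are solved only up to a fixed relative tolerance $\sigma<1$ (Theorem~\ref{thm:general}). This holds for every solver and every grid. It fails for $\sigma>1$.
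\item For poromechanics with or without inertia and with arbitrary maximal monotone damping and flow laws, $O((1+\omega)\log((2+\omega)\varrho))$ fixed-stress iterations per step suffice, where $\varrho\ge1$ is the local step ratio (Theorem~\ref{thm:main}). A variant lowers the factor $1+\omega$ to $\sqrt{1+\omega}$ (Theorem~\ref{thm:sqrt}).
\item For every monotone system, an implicit Euler solver with a small but fixed relative residual yields order $q$ with $O(1+\log\varrho)$ calls per step (Theorem~\ref{thm:euler}).
\end{itemize}
In the first step, $\varrho$ is replaced by the total number of steps. The order $q$ is also the stiffness-independent order of the exactly solved $q$-stage Radau~IIA method~\cite[Sect.~IV.15]{HaiW96}. We are not aware of an earlier scheme of arbitrary order with a bounded iteration count and no step size restriction for dynamic or inelastic poromechanics.

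The relative criterion and the residual correction are adapted from the hybrid proximal extragradient method of Solodov and Svaiter~\cite{SolS99} for stationary inclusions. That method works because an implicit Euler step dissipates the whole increment. A discontinuous Galerkin step of higher degree only dissipates a jump at one point. Our main idea is to average such steps over all shifts of the grid. The resulting scheme dissipates the whole difference of consecutive polynomials, and this difference is the initial error of the inner iteration. In space, overlapping cells are used in a related way in~\cite{LiuSTZ07}.

The setting is fixed in Section~\ref{sec:prelim} and the schemes are defined in Section~\ref{sec:schemes}. Section~\ref{sec:analysis} contains the analysis. Section~\ref{sec:examples} discusses sharpness and explicit iteration counts.

\section{Preliminaries}\label{sec:prelim}

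On $[0,T]$ we consider the semi-discrete system
\begin{equation}\label{eq:poro}
\begin{aligned}
\bR\ddot u+\cF(t,\dot u)+\bA u-\bD^Tp&\ni0,\\
\bC\dot p+\bD\dot u+\cG(t,p)&\ni0
\end{aligned}
\end{equation}
for $u(t)\in\R^{n_u}$ and $p(t)\in\R^{n_p}$. Loads and sources are included in the set-valued maps $\cF$ and $\cG$.

\begin{assumption}[Model]\label{ass:model}
The matrices $\bA$ and $\bC$ are symmetric positive definite, and $\bR$ is symmetric positive semi-definite. For each $t$, the maps $\cF(t,\cdot)$ and $\cG(t,\cdot)$ are maximal monotone.
\end{assumption}

The choice $\bR=0$, $\cF=-f(t)$, $\cG=\bB p-g(t)$ with a diffusion matrix $\bB$ gives the system of~\cite{AltD25}. A mass matrix $\bR$ gives dynamic poroelasticity. If $\cF$ contains the subdifferential of a convex dissipation potential, one obtains viscous damping or Tresca friction. With plastic strains included in $u$, one obtains plasticity with linear kinematic hardening. The map $\cG$ may describe Darcy--Forchheimer flow, seepage conditions, or several fluid networks. We assume no Lipschitz continuity or coercivity of $\cF$ and $\cG$.

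\begin{definition}
The \emph{coupling strength} is a number $\omega>0$ with $p^T\bD\bA^{-1}\bD^Tp\le\omega\,p^T\bC p$ for all $p$.
\end{definition}

For conforming finite elements, $\omega$ can be chosen in terms of the material parameters, independently of the mesh~\cite{AltD24}. With $v=\dot u$ and $x=(u,v,p)$, system~\eqref{eq:poro} becomes
\begin{equation}\label{eq:dae}
\bE\dot x+\cN(t,x)\ni0,
\end{equation}
where
\[
\bE=\begin{bmatrix}\bA&&\\&\bR&\\&&\bC\end{bmatrix},\qquad
\cN(t,x)=\begin{bmatrix}-\bA v\\ \bA u+\cF(t,v)-\bD^Tp\\ \bD v+\cG(t,p)\end{bmatrix}.
\]
The terms with $\bA$ and $\bD$ in $\cN$ are skew-symmetric, so $\cN(t,\cdot)$ is monotone.

In general, we call~\eqref{eq:dae} a \emph{monotone system} if $\bE\in\R^{d,d}$ is symmetric positive semi-definite and each $\cN(t,\cdot)$ is monotone. We write $\|x\|_\bE^2=x^T\bE x$. A \emph{solution} is a function $x$ such that $\bE x$ is continuous on $[0,T]$ and has, at each $t\in(0,T)$, a right derivative $\bE\dot x(t)\in-\cN(t,x(t))$. Throughout, a solution is assumed to exist.

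Fix $q\ge1$ and an arbitrary grid $0=t_0<\dots<t_N=T$. The notation $a\lesssim b$ means $a\le cb$ with a constant $c$ that depends \emph{only on $q$}. Put $t_{-1}=0$, $I_n=[t_n,t_{n+1}]$, and $\tau_n=|I_n|$. For $0\le n<N$ let $J_n=I_{n-1}\cup I_n$ and $h_n=|J_n|$. The step ratios are
\[
\varrho_n=\max\{\tau_n/\tau_{n-1},\,\tau_{n-1}/\tau_n\}\quad(n\ge1),\qquad \varrho_0=N.
\]
Let $\varphi_n$ be the piecewise linear hat function on $J_n$ with $\varphi_n(t_n)=1$. By $Q_n[\psi]\approx\int_{J_n}\varphi_n\psi\,dt$ we denote the $q$-point Gauss rule for the weight $\varphi_n$. Its weights are positive and sum to $h_n/2$, its nodes are interior to $J_n$, and it is exact up to degree $2q-1$. Let $\pi_n$ be the monic polynomial of degree $q$ that vanishes at the nodes.

By $\Pol_q$ we denote the vector-valued polynomials of degree at most $q$, defined on all of $\R$. On $\Pol_q$ we use the forms
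\begin{gather*}
\langle x,y\rangle_n=\frac1{\tau_n}\int_{I_n}x^T\bE y\,dt,\qquad
\langle x,y\rangle_{-1}=x(0)^T\bE y(0),\\
(x,y)_n=\tfrac12\langle x,y\rangle_{n-1}+\tfrac12\langle x,y\rangle_n,\qquad
m_n(x,y)=Q_n[\dot x^T\bE y]+\langle x,y\rangle_{n-1},
\end{gather*}
and the seminorms $|y|_n^2=\langle y,y\rangle_n$ and $\tn{y}_n^2=(y,y)_n$. A superscript, as in $m_n^\bA$, names a matrix that replaces $\bE$.

\begin{lemma}[Norm estimates]\label{lem:norms}
For $x,y\in\Pol_q$ and $0\le n<N$ the following holds.
\begin{enumerate}
\item[(i)] $m_n(y,y)=\tn{y}_n^2$ and $|m_n(x,y)|\le\Gamma_n\tn{x}_n\tn{y}_n$ with $\Gamma_n\le2(q+1)^2$.
\item[(ii)] If $n\ge1$, then $\tn{x}_n\tn{y}_n\le\kappa_n|x|_{n-1}|y|_n$ with $\kappa_n\le(q+1)^2(36\varrho_n)^q$.
\item[(iii)] $\max_{I_n}\|y\|_\bE\le(q+1)|y|_n$ and $h_n\max_{J_n}\|\dot y\|_\bE\lesssim\max_{J_n}\|y\|_\bE$. Up to constants depending on $q$, the quantities $\tn{y}_n^2$, $\max_{J_n}\|y\|_\bE^2$, and $h_n^{-1}\int_{J_n}\varphi_n\|y\|_\bE^2\,dt$ are equivalent.
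\item[(iv)] Every node $t$ of $Q_n$ satisfies $h_n\lesssim t-t_{n-1}$.
\end{enumerate}
\end{lemma}

The proof is given in Appendix~\ref{app:norms}. We take $\Gamma_n$ and $\kappa_n$ to be the best constants for scalar polynomials. They can be computed from eigenvalue problems of size $q+1$. We also set $\kappa_0=2(q+1)^2N^q$.

\section{Time Stepping Schemes of Arbitrary Order}\label{sec:schemes}

\subsection{Implicit discretization on overlapping intervals}
For $s\in[0,1]$, consider a discontinuous Galerkin step on $[t_{n-1}+s\tau_{n-1},\,t_n+s\tau_n]$ whose incoming value is taken from a polynomial $x_{n-1}$. We average these equations over $s$ and apply the rule $Q_n$. This leads to the problem of finding $x_n\in\Pol_q$ with
\[
Q_n\big[(\bE\dot x_n+\nu_n)^Ty\big]+\langle x_n-x_{n-1},y\rangle_{n-1}=0\qquad\text{for all }y\in\Pol_q,
\]
where $\nu_n(t)\in\cN(t,x_n(t))$ at the $q$ nodes. We will only solve this problem approximately.

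\subsection{Inexact steps with a residual correction}
Let $z_{-1}$ be the constant polynomial $x(0)$. Given $z_{n-1}\in\Pol_q$, an \emph{inexact step} consists of $x_n,r_n\in\Pol_q$ and nodal values $\nu_n(t)\in\cN(t,x_n(t))$ such that
\begin{subequations}\label{eq:inexact}
\begin{equation}\label{eq:step}
\Res_n(y)\coloneqq m_n(x_n,y)+Q_n[\nu_n^Ty]-\langle z_{n-1},y\rangle_{n-1}=\langle r_n,y\rangle_n
\end{equation}
for all $y\in\Pol_q$. The approximation on $I_n$, which is also passed to the next step, is
\begin{equation}\label{eq:correction}
z_n\coloneqq x_n-r_n.
\end{equation}
\end{subequations}
The step is accepted if
\begin{equation}\label{eq:criterion}
|r_n|_n\le\sigma\,|x_n-z_{n-1}|_{n-1}\quad(n\ge1),\qquad
|r_0|_0\le\tfrac14N^{-q}\,|x_0-z_{-1}|_0 .
\end{equation}
All quantities in~\eqref{eq:criterion} are computable. After the first step, no power of the step size appears.

\begin{lemma}\label{lem:sufficient}
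Let $x_n$ and $\nu_n$ satisfy
\begin{equation}\label{eq:sufficient}
|\Res_n(y)|\le\frac1{2\kappa_n}\,\tn{x_n-z_{n-1}}_n\,\tn{y}_n\qquad\text{for all }y\in\Pol_q.
\end{equation}
Then there is an $r_n$ with~\eqref{eq:step}, and~\eqref{eq:criterion} holds with $\sigma=\frac12$.
\end{lemma}
\begin{proof}
The functional $\Res_n$ vanishes whenever $\bE y=0$, so it has a representative $r_n$. Insert $y=r_n$ in~\eqref{eq:sufficient}. For $n\ge1$, apply Lemma~\ref{lem:norms}(ii). For $n=0$, use $\tn{\cdot}_0\le(q+1)|\cdot|_0$, which follows from part~(iii).
\end{proof}

\subsection{The decoupled scheme}\label{sec:decoupled}
We return to~\eqref{eq:poro} and write $z_{n-1}=(u_{n-1},v_{n-1},\bar p_{n-1})$. For a given pressure $p\in\Pol_q$, the \emph{mechanical problem} asks for $u,v\in\Pol_q$ and nodal values $F(t)\in\cF(t,v(t))$ with
\begin{subequations}\label{eq:mech}
\begin{align}
m_n^\bA(u,y)-Q_n[v^T\bA y]&=\langle u_{n-1},y\rangle^\bA_{n-1},\label{eq:mech:a}\\
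m_n^\bR(v,y)+Q_n[(\bA u+F-\bD^Tp)^Ty]&=\langle v_{n-1},y\rangle^\bR_{n-1}\label{eq:mech:b}
\end{align}
\end{subequations}
for all $y\in\Pol_q$. Set
\[
\omega_n\coloneqq\Gamma_n^2\,\omega,\qquad L\coloneqq\omega_n/2 .
\]
We start from $p^0\coloneqq\bar p_{n-1}$ and perform $K=K_n$ iterations. For $0\le k<K$, we solve~\eqref{eq:mech} with $p=p^k$ to obtain $(u^k,v^k)$. We then solve the \emph{flow problem}
\begin{equation}\label{eq:flow}
m_n^\bC(p^{k+1},y)+L\,(p^{k+1}-p^k,y)_n^\bC+Q_n[(G^{k+1}+\bD v^k)^Ty]=\langle\bar p_{n-1},y\rangle_{n-1}^\bC
\end{equation}
for all $y\in\Pol_q$, where $G^{k+1}(t)\in\cG(t,p^{k+1}(t))$ at the nodes. One more mechanical solve with $p=p^K$ gives
\begin{equation}\label{eq:final}
(u_n,v_n,p_n)\coloneqq(u^K,v^K,p^K),\qquad \bar p_n\coloneqq p_n-r,
\end{equation}
where $r\in\Pol_q$ is defined by
\begin{equation}\label{eq:r}
\langle r,y\rangle_n^\bC=Q_n\big[(\bD v^K-\bD v^{K-1})^Ty\big]-L\,(p^K-p^{K-1},y)_n^\bC .
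\end{equation}
Computing $r$ only involves solves with the mass matrix $\bC$. By construction, \eqref{eq:mech}--\eqref{eq:r} is an inexact step with $x_n=(u_n,v_n,p_n)$ and $r_n=(0,0,r)$.

\begin{remark}
The scheme is self-starting, and it balances the fluid mass exactly for every $K$. Indeed, constant test functions show that the mean of $\bC\bar p_n+\bD u_n$ over $I_n$ differs from the previous mean by $-Q_n[G^K]$.
\end{remark}

\section{Convergence Analysis}\label{sec:analysis}

\subsection{Monotone systems}
The analysis starts from an identity in which the residual appears only through its square.

\begin{lemma}[Energy identity]\label{lem:energy}
Let $x,z,r\in\Pol_q$ and nodal values $\nu$ satisfy $m_n(x,y)+Q_n[\nu^Ty]=\langle z,y\rangle_{n-1}+\langle r,y\rangle_n$ for all $y\in\Pol_q$. Then
\[
|x-r|_n^2+|x-z|_{n-1}^2+2\,Q_n[\nu^Tx]=|z|_{n-1}^2+|r|_n^2 .
\]
\end{lemma}
\begin{proof}
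Take $y=2x$, use $2m_n(x,x)=|x|_{n-1}^2+|x|_n^2$, and complete both squares.
\end{proof}

We measure the error against the local best approximation errors of the solution,
\[
\mu_n\coloneqq\min_{w\in\Pol_q}\Big(\max_{J_n}\|x-w\|_\bE+h_n\max_{\text{nodes of }Q_n}\|\dot x-\dot w\|_\bE\Big),
\]
and set
\[
\cE\coloneqq\sum_{n=0}^{N-1}\mu_n+N^{-q}\max_{I_0}\|x-x(0)\|_\bE .
\]

\begin{theorem}[A fixed relative tolerance suffices]\label{thm:general}
Let $x$ solve a monotone system, and let $0\le\sigma<1$. On an arbitrary grid, every sequence of inexact steps~\eqref{eq:inexact} with~\eqref{eq:criterion} satisfies
\[
\max_{0\le n<N}\max_{I_n}\|z_n-x\|_\bE+\Big(\sum_{n=0}^{N-1}D_n\Big)^{1/2}\lesssim\frac{\cE}{\sqrt{1-\sigma^2}},
\]
where $D_n\coloneqq Q_n[(\nu_n+\bE\dot x)^T(x_n-x)]\ge0$. If $0\in\cN(t,0)$ for all $t$, then also $|z_n|_n\le|z_{n-1}|_{n-1}$ for $n\ge1$.
\end{theorem}

\begin{proof}
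The last claim follows from Lemma~\ref{lem:energy}, \eqref{eq:criterion}, and $Q_n[\nu_n^Tx_n]\ge0$. Monotonicity also gives $D_n\ge0$.

\emph{Consistency.} Let $w$ attain $\mu_n$ and let $\chi\in\Pol_{q-1}$ interpolate $x-w$ at the nodes. Then $\int_{J_n}\varphi_n\|\chi\|_\bE^2\,dt=Q_n[\|x-w\|_\bE^2]\le h_n\mu_n^2$. The polynomial $\tilde x_n\coloneqq w+\chi$ equals $x$ at the nodes, and Lemma~\ref{lem:norms}(iii) gives
\[
\max_{J_n}\|\tilde x_n-x\|_\bE+h_n\max_{\text{nodes}}\|\dot{\tilde x}_n-\dot x\|_\bE\lesssim\mu_n .
\]
Put $\tilde x_{-1}=x(0)$ and $\mu_{-1}=0$. The defect
\begin{multline}\label{eq:defect}
m_n(\tilde x_n,y)-Q_n[\dot x^T\bE y]-\langle\tilde x_{n-1},y\rangle_{n-1}\\
=Q_n[(\dot{\tilde x}_n-\dot x)^T\bE y]+\langle\tilde x_n-\tilde x_{n-1},y\rangle_{n-1}
\end{multline}
has modulus $\lesssim(\mu_{n-1}+\mu_n)\tn{y}_n$, since both polynomials approximate $x$ on $I_{n-1}$. Hence it equals $2(d_n,y)_n=\langle d_n,y\rangle_{n-1}+\langle d_n,y\rangle_n$ for some $d_n\in\Pol_q$. Moreover, the four numbers
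\[
|d_n|_{n-1},\qquad|d_n|_n,\qquad|\tilde x_n-\tilde x_{n-1}|_{n-1},\qquad\max_{J_n}\|\tilde x_n-x\|_\bE
\]
are bounded by some $\beta_n\lesssim\mu_{n-1}+\mu_n$.

\emph{Error recursion.} Let $e_n\coloneqq z_n-\tilde x_n$, so that $e_{-1}=0$. Subtracting~\eqref{eq:defect} from~\eqref{eq:step} gives
\[
m_n(x_n-\tilde x_n,y)+Q_n[(\nu_n+\bE\dot x)^Ty]=\langle e_{n-1}-d_n,y\rangle_{n-1}+\langle r_n-d_n,y\rangle_n .
\]
Set $a_n\coloneqq|(x_n-z_{n-1})-(\tilde x_n-\tilde x_{n-1})+d_n|_{n-1}$. Lemma~\ref{lem:energy} yields
\[
|e_n+d_n|_n^2+a_n^2+2D_n=|e_{n-1}-d_n|_{n-1}^2+|r_n-d_n|_n^2 .
\]
For $n\ge1$, criterion~\eqref{eq:criterion} gives $|r_n|_n\le\sigma(a_n+2\beta_n)$. By the Cauchy--Schwarz inequality,
\[
|r_n-d_n|_n^2\le(\sigma a_n+3\beta_n)^2\le a_n^2+\gamma_n^2,\qquad\gamma_n\coloneqq\frac{3\beta_n}{\sqrt{1-\sigma^2}} .
\]
The term $a_n^2$ cancels. With $\gamma_0\coloneqq|r_0|_0+\beta_0$, we obtain for all $n\ge0$ that
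\begin{equation}\label{eq:rec2}
|e_n+d_n|_n^2+2D_n\le|e_{n-1}-d_n|_{n-1}^2+\gamma_n^2,
\end{equation}
and in particular
\begin{equation}\label{eq:rec1}
|e_n|_n\le|e_{n-1}|_{n-1}+2\beta_n+\gamma_n .
\end{equation}

\emph{First step.} By~\eqref{eq:rec1}, $|e_0|_0\le|r_0|_0+3\beta_0$. Since $x_0-z_{-1}=r_0+e_0+\tilde x_0-x(0)$, criterion~\eqref{eq:criterion} gives
\[
|r_0|_0\le\tfrac14N^{-q}\big(2|r_0|_0+4\beta_0+\max\nolimits_{I_0}\|x-x(0)\|_\bE\big).
\]
Absorbing $|r_0|_0$, we find $\gamma_0\lesssim\cE$.

\emph{Summation.} Let $\Sigma\coloneqq\sum_n(2\beta_n+\gamma_n)\lesssim\cE/\sqrt{1-\sigma^2}$. From~\eqref{eq:rec1} we get $|e_n|_n\le\Sigma$, and therefore $\max_{I_n}\|z_n-x\|_\bE\le(q+1)\Sigma+\beta_n$. Expanding the squares in~\eqref{eq:rec2} gives
\[
2D_n\le|e_{n-1}|_{n-1}^2-|e_n|_n^2+4\beta_n\Sigma+\beta_n^2+\gamma_n^2 .
\]
Summing over $n$ shows $\sum_nD_n\lesssim\Sigma^2$.
\end{proof}

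\begin{corollary}[Rates]\label{cor:rates}
The bound of Theorem~\ref{thm:general} has the following orders.
\begin{enumerate}
\item[(a)] Let $1\le j\le q$ and $\bE x\in W^{j,\infty}(0,T)$. Let the right derivative $x^{(j)}$ have finite variation $V$ with respect to $\|\cdot\|_\bE$. Then, on every grid with maximal step size $\tau$,
\[
\cE\lesssim\tau^jV+(\tau/T)^q\max\nolimits_{I_0}\|x-x(0)\|_\bE .
\]
\item[(b)] Let $\bE x\in C^{q+1}((0,T])$ with $\|x^{(j)}(t)\|_\bE\le\Lambda t^{\alpha-j}$ for $1\le j\le q+1$ and some $0<\alpha\le1$. Let $t_n=T(n/N)^\gamma$ with $\gamma>q/\alpha$. Then $\varrho_n\le3^\gamma$ for $n\ge1$, and $\cE\le c(q,\alpha,\gamma)\,\Lambda T^\alpha N^{-q}$.
\end{enumerate}
\end{corollary}
\begin{proof}
(a) A Taylor polynomial of degree $j$ shows that $\mu_n$ is at most $2h_n^j$ times the variation of $x^{(j)}$ on $J_n$. It remains to use $h_n\le2\tau$ and $N\ge T/\tau$.

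(b) Here $c$ depends on $q$, $\alpha$, and $\gamma$. For $n\le1$, take $w=x(0)$. By Lemma~\ref{lem:norms}(iv), $\mu_n\le c\Lambda t_2^\alpha\le c\Lambda T^\alpha N^{-q}$. For $n\ge2$ we have $t_{n+1}\le3^\gamma t_{n-1}$ and $h_n\le c\,t_n/n$. Taylor's theorem gives $\mu_n\le c\Lambda T^\alpha N^{-\gamma\alpha}n^{\gamma\alpha-q-1}$, and these terms sum to at most $c\Lambda T^\alpha N^{-q}$. Furthermore, $\|x-x(0)\|_\bE\le\Lambda T^\alpha/\alpha$. Finally, $\varrho_1=2^\gamma-1$, and the mean value theorem gives $\varrho_n\le3^{\gamma-1}$ for $n\ge2$.
\end{proof}

Thus smooth solutions are approximated with order $q$, and graded grids retain this order for initial layers. If $\dot x$ only has bounded variation, as may happen in plasticity, we still obtain order one.

\subsection{The decoupled scheme}
We now show that a prescribed number of iterations enforces~\eqref{eq:sufficient}. Fix $n$. In this and the next subsection, $(\cdot,\cdot)$ and $\|\cdot\|$ stand for $(\cdot,\cdot)_n^\bC$ and its norm. We use the following form of Minty's theorem~\cite{Bre73}: on a Euclidean space, the sum of a maximal monotone map and a positive definite, possibly nonsymmetric, linear map has a single-valued inverse that is defined everywhere.

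\begin{lemma}[Mechanical response]\label{lem:mech}
Problem~\eqref{eq:mech} has a solution for every $p\in\Pol_q$. The polynomials $u$ and $\bR v$ and the nodal values of $v$ are unique. Define $S(p)\in\Pol_q$ by $(S(p),y)=Q_n[(\bD v)^Ty]$ for all $y\in\Pol_q$. Then
\begin{equation}\label{eq:coco}
\|S(p)-S(\hat p)\|^2\le\omega_n\,\big(S(p)-S(\hat p),\,p-\hat p\big).
\end{equation}
\end{lemma}
\begin{proof}
Let $V$ collect the nodal values of $v$. As $m_n^\bA$ is positive definite, \eqref{eq:mech:a} determines $u$ as an affine function of $V$. Next, require $m_n^{\mathbf I}(v,\pi_nc)=\langle v_{n-1},\pi_nc\rangle^{\mathbf I}_{n-1}$ for all $c\in\R^{n_u}$, where $\mathbf I$ is the identity. This fixes the leading coefficient of $v$ as an affine function of $V$, and it implies~\eqref{eq:mech:b} for $y=\pi_nc$.

Testing~\eqref{eq:mech:b} with the Lagrange basis of $\Pol_{q-1}$ leaves an inclusion for $V$. It consists of a maximal monotone map and an affine map. The linear part of the latter has the quadratic form
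\[
m_n^\bR(v,v)+Q_n[v^T\bA u]=m_n^\bR(v,v)+m_n^\bA(u,u),
\]
where $u$ and $v$ belong to $V$ and zero data. This is positive for $V\ne0$, because $u=0$ forces $V=0$ in~\eqref{eq:mech:a}. Hence a solution exists.

Let $\delta$ denote the difference of two solutions with pressures $p$ and $\hat p$. Test~\eqref{eq:mech:a} with $\delta u$ and~\eqref{eq:mech:b} with $\delta v$, and add. Since $\cF$ is monotone,
\[
m_n^\bA(\delta u,\delta u)+m_n^\bR(\delta v,\delta v)\le Q_n[(\bD\delta v)^T\delta p]=(\delta S,\delta p).
\]
For $\delta p=0$, this and~\eqref{eq:mech:a} give uniqueness. Moreover, by~\eqref{eq:mech:a}, Lemma~\ref{lem:norms}(i), and the definition of $\omega$,
\[
(\delta S,y)=m_n^\bA(\delta u,\bA^{-1}\bD^Ty)\le\Gamma_n\sqrt\omega\;m_n^\bA(\delta u,\delta u)^{1/2}\,\|y\| .
\]
The two estimates imply~\eqref{eq:coco}.
\end{proof}

Let $\cK(p)$ be the set of all $k\in\Pol_q$ that satisfy
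\[
(k,y)=m_n^\bC(p,y)+Q_n[G^Ty]-\langle\bar p_{n-1},y\rangle^\bC_{n-1}\qquad\text{for all }y\in\Pol_q
\]
for some nodal values $G(t)\in\cG(t,p(t))$. Using the nodal values and the leading coefficient as coordinates, one sees that the term with $G$ is maximal monotone. By Lemma~\ref{lem:norms}(i), the linear part of $\cK-1$ is skew-symmetric. Hence $\cK-1$ is maximal monotone.

Each $\rho\in(\cK+S)(p)$ represents the residual $\Res_n$ of $p$ together with its mechanical solution. Suppose that $0\in(\cK+S)(p^*)$. Then strong monotonicity gives $\|p-p^*\|\le\|\rho\|$. For $\varepsilon<1$, the triangle inequality therefore shows
\begin{equation}\label{eq:implication}
\|\rho\|\le\varepsilon\,\|p^0-p^*\|\quad\Longrightarrow\quad\|\rho\|\le\frac{\varepsilon}{1-\varepsilon}\,\|p-p^0\| .
\end{equation}

\begin{proposition}[Inner iteration]\label{prop:inner}
For every $p^0\in\Pol_q$, the iteration~\eqref{eq:mech}--\eqref{eq:flow} is well defined and converges to the zero $p^*$ of $\cK+S$. Its residual $\rho\in(\cK+S)(p^K)$ satisfies
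\[
\|\rho\|\le(1+\omega_n)\Big(\frac{\omega_n}{2+\omega_n}\Big)^K\|p^0-p^*\| .
\]
\end{proposition}
\begin{proof}
Equation~\eqref{eq:flow} reads $p^{k+1}=(\cK+L)^{-1}(L-S)(p^k)$. The inverse is defined everywhere and has Lipschitz constant $1/(1+L)$. By~\eqref{eq:coco} and $2L=\omega_n$,
\[
\|L\delta p-\delta S\|^2=L^2\|\delta p\|^2-\omega_n(\delta S,\delta p)+\|\delta S\|^2\le L^2\|\delta p\|^2 .
\]
The iteration thus contracts with the factor $\theta=L/(1+L)=\omega_n/(2+\omega_n)$, and its fixed point is $p^*$. The residual is $\rho=(L-S)(p^{K-1})-(L-S)(p^K)$, so that
\[
\|\rho\|\le L\,\theta^{K-1}\|p^1-p^0\|\le L\,\theta^{K-1}(1+\theta)\|p^0-p^*\|=(1+\omega_n)\,\theta^K\|p^0-p^*\| .\qedhere
\]
\end{proof}

\begin{theorem}[Convergence of every order]\label{thm:main}
Let Assumption~\ref{ass:model} hold and let $(u,p)$ solve~\eqref{eq:poro}. Let $q\ge1$, $\omega$, and the grid be arbitrary, and choose $K_n$ such that
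\begin{equation}\label{eq:bound}
(1+2\kappa_n)(1+\omega_n)\,\omega_n^{K_n}\le(2+\omega_n)^{K_n}.
\end{equation}
Then the scheme~\eqref{eq:mech}--\eqref{eq:r} is well defined and satisfies
\[
\max_{0\le n<N}\max_{I_n}\big(\|u_n-u\|_\bA+\|v_n-\dot u\|_\bR+\|\bar p_n-p\|_\bC\big)\le c(q)\,\cE .
\]
In particular, it converges with the rates of Corollary~\ref{cor:rates}. If $0\in\cF(t,0)$ and $0\in\cG(t,0)$ for all $t$, then the mean of $\|u_n\|_\bA^2+\|v_n\|_\bR^2+\|\bar p_n\|_\bC^2$ over $I_n$ is non-increasing in $n\ge0$.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:inner} and~\eqref{eq:bound}, the premise of~\eqref{eq:implication} holds with $\varepsilon=1/(1+2\kappa_n)$. Hence $2\kappa_n\|\rho\|\le\|p_n-\bar p_{n-1}\|\le\tn{x_n-z_{n-1}}_n$, which implies~\eqref{eq:sufficient}. Lemma~\ref{lem:sufficient} and Theorem~\ref{thm:general} give the assertions.
\end{proof}

\begin{remark}
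Condition~\eqref{eq:bound} holds for
\[
K_n=\Big\lceil\big(1+\tfrac{\omega_n}2\big)\log\big((1+2\kappa_n)(1+\omega_n)\big)\Big\rceil\lesssim(1+\omega)\log\big((2+\omega)\varrho_n\big).
\]
For fixed $q$ and $\omega$ and bounded step ratios, one number $K$ serves for all $n\ge1$, and the first step takes $O(\log N)$ iterations. For Darcy's law, the sum of the $D_n$ in Theorem~\ref{thm:general} also gives $\sum_nQ_n[\|p_n-p\|_\bB^2]\lesssim\cE^2$.
\end{remark}

\subsection{Strong coupling}
For large $\omega$ it pays to stabilize both subproblems. We use the Peaceman--Rachford iteration~\cite{LioM79}. Let $\ell=\sqrt{1+\omega_n}$, $\hat S=S+1$, and $\hat\cK=\cK-1$. Starting from $\tilde p^0=p^0=\bar p_{n-1}$, we compute
\begin{equation}\label{eq:pr}
\begin{aligned}
(\ell+\hat\cK)(p^{k+1})&\ni(\ell-\hat S)(\tilde p^k),\\
(\ell+\hat S)(\tilde p^{k+1})&=2\ell p^{k+1}-(\ell-\hat S)(\tilde p^k).
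\end{aligned}
\end{equation}
The first line is the flow problem with $L=\ell-1$. Inserting the second line into~\eqref{eq:mech:b} gives a mechanical problem with an extra term in $\bD^T\bC^{-1}\bD$, as in the undrained split. Both lines are uniquely solvable by Minty's theorem. The step ends as before: we solve~\eqref{eq:mech} with $p=p^K$ and apply the correction~\eqref{eq:correction}.

\begin{theorem}\label{thm:sqrt}
With the inner iteration~\eqref{eq:pr}, Theorem~\ref{thm:main} remains valid if~\eqref{eq:bound} is replaced by
\begin{equation}\label{eq:bound2}
2\ell^3(1+2\kappa_n)(\ell-1)^{K_n}\le(\ell+1)^{K_n}.
\end{equation}
This holds for some $K_n\lesssim\sqrt{1+\omega}\,\log((2+\omega)\varrho_n)$.
\end{theorem}
\begin{proof}
Inequality~\eqref{eq:coco} is equivalent to $\ell^2\|\delta p\|^2+\|\delta\hat S\|^2\le(1+\ell^2)(\delta\hat S,\delta p)$. Expanding the squares, we obtain
\begin{equation}\label{eq:cayley}
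\|\ell\delta p-\delta\hat S\|\le\theta\,\|\ell\delta p+\delta\hat S\|,\qquad\theta\coloneqq\frac{\ell-1}{\ell+1}\le e^{-2/\ell}.
\end{equation}
By~\eqref{eq:coco}, the map $\ell+\hat S$ has Lipschitz constant $\ell(\ell+1)$. By~\eqref{eq:cayley}, the map $\ell-\hat S$ then has Lipschitz constant $\ell(\ell-1)$.

Let $y^k=(\ell+\hat S)(\tilde p^k)$. Since $\hat\cK$ is monotone, $2\ell(\ell+\hat\cK)^{-1}-1$ is non-expansive. With~\eqref{eq:cayley}, it follows that $y^k\mapsto y^{k+1}$ contracts with the factor $\theta$. Its fixed point is $(\ell+\hat S)(p^*)$. Moreover, $y^{k+1}-y^k=2\ell(p^{k+1}-\tilde p^k)$. The residual of $p^K$ is $\rho=(\ell-\hat S)(\tilde p^{K-1})-(\ell-\hat S)(p^K)$. Therefore
\begin{align*}
\|\rho\|\le\tfrac{\ell-1}2\,\|y^K-y^{K-1}\|
&\le\tfrac{\ell-1}2\,\theta^{K-1}(1+\theta)\,\ell(\ell+1)\,\|p^0-p^*\|\\
&\le2\ell^3\theta^K\|p^0-p^*\| .
\end{align*}
We conclude with~\eqref{eq:implication} as in the proof of Theorem~\ref{thm:main}.
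\end{proof}

\subsection{Every order from an inexact Euler solver}
The subproblems above couple the $q$ stages. This coupling can also be moved into the inner iteration, and the argument applies to every monotone system.

\begin{definition}
An \emph{Euler solver of accuracy $\delta$} for~\eqref{eq:dae} takes $t\in(0,T)$, $h>0$, a vector $b\in\R^d$, and a guess $\hat x\in\R^d$. It returns $x,e\in\R^d$ and $\nu\in\cN(t,x)$ with
\[
\bE(x-b-e)+h\nu=0,\qquad\|e\|_\bE\le\delta\,\|x-\hat x\|_\bE .
\]
\end{definition}

\begin{theorem}\label{thm:euler}
For every $q\ge1$ there is a $\delta=\delta(q)>0$ with the following property. If a monotone system has an Euler solver of accuracy $\delta$, then an inexact step satisfying~\eqref{eq:criterion} with $\sigma=\frac12$ can be computed with $\lesssim1+\log\varrho_n$ calls of the solver. Hence the conclusions of Theorem~\ref{thm:general} hold.
\end{theorem}
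\begin{proof}
Define
\[
(x,y)_*=h_n^{-1}Q_n[x^T\bE y]+h_n^{2q}\,(x^{(q)})^T\bE y^{(q)} .
\]
Write $y=\chi+\pi_ny^{(q)}/q!$ with $\chi\in\Pol_{q-1}$. Then $Q_n[\|y\|_\bE^2]=\int_{J_n}\varphi_n\|\chi\|_\bE^2\,dt$, and $|\pi_n|\le h_n^q$ on $J_n$. By Lemma~\ref{lem:norms}(iii), $\|\cdot\|_*$ and $\tn{\cdot}_n$ are equivalent with constants depending only on $q$.

Define the linear map $M$ and $b\in\Pol_q$ by $(Mx,y)_*=m_n(x,y)$ and $(b,y)_*=\langle z_{n-1},y\rangle_{n-1}$. This is done componentwise with the scalar forms, so $\bE$ may be singular. By Lemma~\ref{lem:norms}(i), $(My,y)_*\ge c_1\|y\|_*^2$ and $\|My\|_*\le c_2\|y\|_*$ with $c_1,c_2>0$ depending only on $q$. For $\eta=c_1/c_2^2$, the map $P=1-\eta M$ thus satisfies $\|Py\|_*\le\theta_0\|y\|_*$ with $\theta_0=(1-c_1^2/c_2^2)^{1/2}<1$. We set $\delta=(1-\theta_0)/4$.

Start with $x^0=z_{n-1}$. Given $x^k$, let $b^k=Px^k+\eta b$. At each node $t$, call the solver with $h=\eta h_n$, the vector $b^k(t)$, and the guess $x^k(t)$. This defines the nodal values of $x^{k+1}$, $e^{k+1}$, and $\nu^{k+1}$. We give $x^{k+1}$ the same $q$-th derivative as $b^k$, and we take $e^{k+1}\in\Pol_{q-1}$. With $\Delta_k=\|x^{k+1}-x^k\|_*$ we then have
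\begin{equation}\label{eq:fb}
(x^{k+1},y)_*+\eta\,Q_n[(\nu^{k+1})^Ty]=(b^k+e^{k+1},y)_*,\qquad\|e^{k+1}\|_*\le\delta\Delta_k .
\end{equation}
By monotonicity, any two of these iterates satisfy
\begin{equation}\label{eq:nonexp}
\|x^{k+1}-x^{j+1}\|_*\le\|(b^k+e^{k+1})-(b^j+e^{j+1})\|_* .
\end{equation}
For $j=k-1$ this gives $\Delta_k\le\theta\Delta_{k-1}$ with $\theta=(\theta_0+\delta)/(1-\delta)<1$.

Let $x_n=x^K$, $\nu_n=\nu^K$, and $\rho=e^K-P(x^K-x^{K-1})$. By~\eqref{eq:fb},
\[
\eta\Res_n(y)=(\rho,y)_*,\qquad\|\rho\|_*\le(\theta_0+\delta)\Delta_{K-1}\le\theta^K\Delta_0 .
\]
Since $b^{K-1}+e^K=Px^K+\eta b+\rho$, estimate~\eqref{eq:nonexp} also gives
\[
\|x^K-x^1\|_*\le\|x^K-x^0\|_*+(\theta^K+\delta)\Delta_0 .
\]
If $\theta^K\le\frac14$, then $\Delta_0\le4\|x^K-x^0\|_*$ follows. Hence $|\Res_n(y)|\lesssim\theta^K\tn{x_n-z_{n-1}}_n\tn{y}_n$. Condition~\eqref{eq:sufficient} thus holds for some $K\lesssim1+\log\kappa_n\lesssim1+\log\varrho_n$, and Lemma~\ref{lem:sufficient} applies.
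\end{proof}

\begin{remark}
For~\eqref{eq:poro}, the ordinary first-order fixed-stress iteration is such a solver. The proofs of Lemma~\ref{lem:mech} and Proposition~\ref{prop:inner} apply to constant polynomials, with all forms equal to $x^T\bE y$, with $Q_n[\psi]=h\psi(t)$, and with $\Gamma_n=1$. By~\eqref{eq:implication}, $K$ iterations reach the accuracy $\delta$ once $(1+\delta^{-1})(1+\omega)\,\omega^K\le(2+\omega)^K$. Every order can therefore be attained with a prescribed number of single-stage mechanics and flow solves.
\end{remark}

\section{Examples}\label{sec:examples}
The following examples are computed by hand. We have not run numerical experiments.

\subsection{Sharpness of the tolerance}
No $\sigma>1$ is admissible in Theorem~\ref{thm:general}. Consider the scalar equation $\dot x=0$ with $x(0)=0$, and let $z_{n-1}=0$ for some $n\ge1$. Take $x_n=c+\lambda\pi_n$ with $c,\lambda\in\R$. By~\eqref{eq:inexact} and~\eqref{eq:parts},
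\[
\langle z_n,y\rangle_n=Q_n[x_n\dot y]=c\,Q_n[\dot y].
\]
So $z_n$ is independent of $\lambda$ and becomes arbitrarily large with $c$. Lemma~\ref{lem:energy} gives $|r_n|_n^2=|z_n|_n^2+|x_n|_{n-1}^2$. For $\sigma>1$, the step is therefore accepted as soon as $\lambda$ is large enough.

Without the correction~\eqref{eq:correction}, no fixed tolerance $\sigma>0$ is safe, even for the implicit Euler method. Consider $\dot x+i(\sigma/\tau)x=0$ in $\mathbb C=\R^2$. The sequence $x_n=(1-i\sigma)^n$ has the residual $x_n-x_{n-1}+i\sigma x_n=i\sigma(x_n-x_{n-1})$. It meets the relative tolerance $\sigma$ and grows exponentially.

\subsection{Iteration counts on uniform grids}
Let $n\ge1$ and scale $J_n$ to $[-1,1]$. The polynomials $1$, $\sqrt3\,t$, and $\sqrt5\,(3t^2-1)/2$ are orthonormal for $(\cdot,\cdot)_n$. In this basis, the skew part of $m_n$ and the form $\langle\cdot,\cdot\rangle_n-(\cdot,\cdot)_n$ are tridiagonal with zero diagonal. Their off-diagonal entries have the moduli $\sqrt3/2$, $3\sqrt{15}/8$ and $\sqrt3/2$, $\sqrt{15}/8$, respectively. This yields the following values, where the iteration counts refer to $\omega=1$.
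\[
\begin{array}{c|cc|cc}
q&\Gamma_n^2&\kappa_n&K\text{ from }\eqref{eq:bound}&K\text{ from }\eqref{eq:bound2}\\\hline
1&7/4&4+2\sqrt3&5&4\\
2&247/64&64+24\sqrt7&18&9
\end{array}
\]
These counts cover all models in Assumption~\ref{ass:model} and all step sizes. They are larger than the value $K=3$ that~\cite{AltD25} gives for the linear quasi-static two-step scheme. In a computation, one may stop as soon as~\eqref{eq:criterion} holds.

\section{Conclusions}
A number of inner iterations that is independent of the step size suffices for every order and every coupling strength, also with inertia, nonsmooth monotone laws, and variable steps of bounded ratio. Larger ratios cost only their logarithm. The reason is a discretization whose numerical dissipation controls the error of the initial guess. Our iteration bounds assume a positive definite storage matrix, a quadratic elastic energy, and exact solves of the two subproblems. Non-monotone effects, such as finite strains or a strain-dependent permeability, are not covered.

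\appendix
\section{Proof of the Norm Estimates}\label{app:norms}

\begin{proof}[Proof of Lemma~\ref{lem:norms}]
We treat scalar polynomials with $\bE=1$. For the general case, apply the $L^2$ bounds and the pointwise bounds by $L^2$ norms to each component of $\bE^{1/2}y$, and sum the squares.

Let $P_j$ be the Legendre polynomials, so that $\psi_j(t)=\sqrt{2j+1}\,P_j(2t-1)$ is orthonormal on $[0,1]$. We use the classical facts $|P_j|\le1$ on $[-1,1]$, $|P_j(\xi)|\le(2|\xi|)^j$ for $|\xi|\ge1$, and $\int_0^1\dot\psi_j^2\,dt=2j(j+1)(2j+1)$. Expand $y$ in this basis on $I_n$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:inverse}
\max_{I_n}|y|\le(q+1)|y|_n,\qquad\tau_n|\dot y|_n\le c_q|y|_n,\qquad c_q^2=q(q+1)^2(q+2),
\end{equation}
as well as
\begin{equation}\label{eq:extra}
|y(t)|\le(q+1)(2+4s)^q\,|y|_n\qquad\text{if }\operatorname{dist}(t,I_n)\le s\tau_n .
\end{equation}

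(i) The rule $Q_n$ is exact for $\dot xy$ and $x\dot y$. Integration by parts shows, also for $n=0$, that
\begin{equation}\label{eq:parts}
Q_n[\dot xy+x\dot y]=\langle x,y\rangle_n-\langle x,y\rangle_{n-1}.
\end{equation}
Hence $m_n(x,y)=(x,y)_n+\frac12\int_{J_n}\varphi_n(\dot xy-x\dot y)\,dt$. The last term is skew-symmetric. By~\eqref{eq:inverse}, it is bounded by
\[
c_q\big(|x|_{n-1}|y|_{n-1}+|x|_n|y|_n\big)\le2c_q\tn{x}_n\tn{y}_n .
\]
Thus $\Gamma_n^2\le1+4c_q^2\le4(q+1)^4$.

(ii) Let $s=\tau_n/\tau_{n-1}$. By~\eqref{eq:extra},
\[
\tn{x}_n\le(q+1)(2+4s)^q|x|_{n-1},\qquad\tn{y}_n\le(q+1)(2+4/s)^q|y|_n .
\]
It remains to note that $(2+4s)(2+4/s)\le36\varrho_n$.

(iii) The first estimate is part of~\eqref{eq:inverse}, which also gives $\tn{y}_n\le\max_{J_n}|y|\le\sqrt2\,(q+1)\tn{y}_n$. Now scale $J_n$ to $[0,1]$. As $\varphi_n$ is concave and non-negative with maximum one, we have $\min\{t,1-t\}\le\varphi_n(t)\le1$. The remaining claims follow from the equivalence of norms on $\Pol_q$.

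(iv) Let $\chi\in\Pol_{q-1}$ be the Lagrange polynomial of the node $t^*$. In the same scaling, exactness of $Q_n$ gives
\[
t^*=\frac{\int_0^1t\,\varphi_n\chi^2\,dt}{\int_0^1\varphi_n\chi^2\,dt}\ge\frac{\int_0^1t\min\{t,1-t\}\,\chi^2\,dt}{\int_0^1\chi^2\,dt}.
\]
By the equivalence of norms, the last quotient has a positive lower bound that depends only on $q$.
\end{proof}
\end{document}
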